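\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Long time limit of the fluctuation dissipation relations in binary glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for a three dimensional binary mixture of Brownian soft spheres at any positive
temperature, the stress produced by a fixed strain has no aging part at infinite waiting time, and
the plot of the linear response against the mean square displacement tends to the Einstein line.
The second slope seen in these two measurements is therefore transient. The main step bounds by
$\exp(K/\sigma^4)$ the lifetime of a shear stress $\sigma$ at bounded energy density, as predicted
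by Sausset, Biroli and Kurchan. This bound and the result on diffusion also hold for Monte Carlo
dynamics.
\end{abstract}

\section{Introduction}

In infinite range models of glasses the response and the correlation of an aging system are tied by
a relation due to Cugliandolo and Kurchan \cite{CK}. Parisi found numerical evidence for the same
relation in a mixture of soft spheres \cite{P1,P2}. Here we determine what becomes of his two
measurements when the waiting time goes to infinity.

Consider $N$ particles quenched at time $0$ to the temperature $T=1/\beta$, and let $A$ be the shear
stress. The box is kept deformed by an amount $\eps$ until the time $t_w$, when it is made cubic.
The correlation (taken at $\eps=0$) and the response are
\be
C(t,t_w)=\frac{\av{A(t_w)A(t_w+t)}}{N},\qquad S_\eps(t,t_w)=\frac{\av{A(t_w+t)}}{N\eps}.
\ee
Up to the normalization of $\eps$, the proposed relation is $\partial S/\partial C=\beta X(C)$ for
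large $t_w$. In the one step form $X=1$ at short times and $X=m$, with $0<m<1$, in the aging region
$t=O(t_w)$. In that region one should have
\be\label{ONE}
S=\beta m\,C>0 ,
\ee
and under simple aging both sides become functions of $t/t_w$.

The data of \cite{P1}, taken at $\eps=.01$ and $N=130$, agree with (\ref{ONE}) with $m=.25$. The
plot of the response to a force against the mean square displacement also has two slopes, and it
gives $m=.33\pm.04$ \cite{P2}. Later simulations of other glass formers found the same shape
\cite{BK,DAPR,BER} (see \cite{CU} for a review). Under an assumption of stochastic stability, the
limit $t_w\to\infty$ of such plots has been related to the equilibrium order parameter \cite{FMPP}.

Much less has been established about this limit. The entropy production bounds the violation of the
fluctuation dissipation theorem at fixed $t$ \cite{CDK}, but this alone leaves room for a second
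slope. The entropy method identifies translation invariant stationary states as Gibbs states
\cite{HOL,FRZ}, without giving rates. Parisi remarked that exchanges of particles make the diffusion
constant nonzero \cite{P2}, and Osada proved its positivity for Brownian particles with a hard core
\emph{in equilibrium} \cite{OSA}. A stressed solid is expected to be metastable \cite{PEN,NATH}.
Sausset, Biroli and Kurchan \cite{SBK} argued from nucleation theory that in three dimensions a
stress $\sigma$ lives at most a time $\exp(K/\sigma^4)$. We know of no earlier proof of such a bound
from a microscopic dynamics.

We obtain three results. They hold at every $T>0$, uniformly in $N$, and they assume nothing about
the equilibrium phases, which may be liquids, crystals or ideal glasses.
\begin{itemize}
\item The bound $\exp(K/\sigma^4)$ holds for the stress in the regions of bounded energy density,
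whatever the age of the system (Theorem \ref{T1}).
\item For Brownian dynamics $S_\eps$ tends to zero in the aging region, so that (\ref{ONE}) fails
asymptotically at every fixed strain (Theorem \ref{T2}).
\item For diffusion, in strict linear response, the limiting plot has $X=1$ everywhere
(Theorem \ref{T3}).
\end{itemize}
We do not determine the stress response when $\eps\to0$ is taken before $t_w\to\infty$.

\section{The model}

We take $N/2$ particles of each of two species in a periodic box of volume $N=L^3$, with
\be
H=\sum_{\rm pairs}\phi_{ik},\qquad \phi_{ik}=\frac{J_{ik}}{r_{ik}^{12}},\qquad
A=\sum_{\rm pairs}\phi_{ik}\,(2\hat r_1^2-\hat r_2^2-\hat r_3^2).
\ee
Here $J_{ik}$ is the twelfth power of the sum of the two radii, $r_{ik}=|x_i-x_k|$ and
$\hat r=(x_i-x_k)/r_{ik}$. Each particle interacts with all the periodic images of the others.

We consider two dynamics. The \emph{Brownian} dynamics is $dx_i=-\nabla_iH\,dt+\sqrt{2T}\,dB_i$. In
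the \emph{Monte Carlo} dynamics each particle attempts at rate one a displacement $d$, uniform in a
ball of fixed radius $\delta$, which is accepted with the Metropolis rule. Until the time $t_w$ the
sides of the box are $Le^{-2\eps},Le^{\eps},Le^{\eps}$, with $|\eps|\le1/4$. At $t_w$ the box and
the particles are mapped linearly onto the cube.

Let $\pi\propto e^{-\beta H}$ be the Gibbs measure of the current box. We write the law of the
system as $f\pi$, and we put $\psi=\sqrt f$ and $F=\av{\log f}$. We shall also use the cost of
spreading the particles uniformly,
\be\label{W}
W(x)=\min\sum_i\int_{V_i}|y-x_i|^2\,dy ,
\ee
where the minimum is over the partitions of the box into sets $V_i$ of volume one. We assume that at
time $0$ the function $f$ is bounded (not uniformly in $N$) and that
\be\label{INIT}
F\le K_0N,\qquad \av W\le K_0N .
\ee
The positive constants $K$ and $c$ may change from line to line. They depend only on $T$, $K_0$,
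$\delta$ and the radii. We take $N$ large.

These assumptions cover a random start with an arbitrarily small excluded core. Divide the box into
congruent cells of a fixed small size, choose $N$ distinct cells at random, and put one particle
uniformly in the central part of each. Then $H\le KN$, and the density with respect to the uniform
law is at most $K^N$. Hence $F\le KN$. If $\nu$ is the density obtained by smearing each particle
over its cell, the cost of transporting $\nu$ to $1$ is at most $4\|\nu-1\|^2_{\dot H^{-1}}$
\cite{PEY}. Its mean is $O(N)$, because the structure factor is bounded and $k^{-2}$ is locally
integrable in three dimensions. Without the core, as in \cite{P1}, the initial mean energy would be
infinite.

The dissipation is $I=\sum_iI_i$, where for the two dynamics respectively
\be
I_i=\int|\nabla_i\psi|^2d\pi,\qquad
I_i=\mathbb E_d\int\big(\psi(x^{i,d})-\psi(x)\big)^2\min\{\pi(x),\pi(x^{i,d})\}\,dx .
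\ee
Here $x^{i,d}$ is $x$ with the particle $i$ displaced by $d$. In a fixed box we have the usual $H$
theorem,
\be\label{HTH}
F(t_2)+c\int_{t_1}^{t_2}I\,dt\le F(t_1).
\ee
Now $F=\beta\av H+F_0+\log Z$, where $F_0\ge0$ is the entropy relative to the uniform law and $Z$ is
the uniform average of $e^{-\beta H}$. The configurations of the example show that
$e^{-KN}\le Z\le1$. The strain leaves $F_0$ unchanged and multiplies $H$ by a bounded factor.
Therefore at all times, and for all $t_w$ and $\eps$,
\be\label{BUDGET}
F\le KN,\qquad \av H\le KN,\qquad \int_0^\infty I\,dt\le KN .
\ee

We need two packing estimates. Let $\rho_i$ be the smaller of $1$ and the distance from $i$ to its
nearest neighbour, so that $\sum_i\rho_i^{-12}\le N+KH$. Assign each pair to the end with the smaller
$\rho$. The partners in the pairs assigned to $i$ are at mutual distances at least $\rho_i$. Summing
over these pairs we get, for $R\ge\rho_i$,
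\be\label{PACK}
\sum_{r_{ik}\ge R}\phi_{ik}\le K\rho_i^{-3}R^{-9},\qquad \sum\phi_{ik}\,r_{ik}\le K\rho_i^{-11}.
\ee
Moreover the balls of radius $\rho_i/2$ around the particles are disjoint. For $n$ particles in a
cube of side $R\ge1$ we thus have $\sum\rho_i^3\le KR^3$, and by Jensen's inequality
\be\label{JEN}
\sum\rho_i^{-s}\ge c\,n\,(n/R^3)^{s/3},\qquad s=3,\ 12,\ 13 .
\ee

\section{Relaxation of the stress}

Let $\ell_0\le\ell\le L/20$, where $\ell_0$ is a large constant. The local stress $a(z)$ is the
contribution to $A$ of the pairs contained in the ball $B(z,\ell)$, divided by the volume of the
ball. As a measure of the local energy density we take
\be
b(z)=\sum_i\rho_i^{-12}w(x_i-z),\qquad
w(y)=\frac{\ell^{-3}}{(1+(|y|-2\ell)_+)^{9}}+\frac{\ell^{-2}}{(1+\big||y|-\ell\big|)^{9}},
\ee
where $|y|$ is the periodic distance. A bar denotes the average over $z$. Since $\int w\le K$, we
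have $\overline b\le K(1+H/N)$. In particular the mean volume fraction where $b>h$ is at most $K/h$.

\begin{theorem}\label{T1}
There are constants $K_1,K_2$ such that the following holds for both dynamics and for all $t_w$ and
$\eps$. Let $0<\sigma\le1\le h$ and $\ell=K_1\sigma^{-2}\le L/20$. The set of times after $t_w$ at
which
\[
\overline{\av{|a|\,\one(b\le h)}}>\sigma
\]
has total length at most $\exp(K_2h/\sigma^4)$.
\end{theorem}

The theorem follows from (\ref{BUDGET}) and the next lemma, which gives
$I/N\ge\frac12\sigma e^{-Kh\ell^2}$ at each of these times.

\begin{lemma}\label{L1}
For $\ell_0\le\ell\le L/20$ and $h\ge1$, at any time after $t_w$,
\be\label{KEY}
\overline{\av{|a|\,\one(b\le h)}}\le K\ell^{-1/2}+e^{Kh\ell^2}\,I/N .
\ee
\end{lemma}

The balance between surface and volume in the proof is that of \cite{SBK}. The difficulty is to find
a path with a barrier of surface order from an arbitrary configuration. We detach the ball from its
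surroundings and turn it by a right angle, which reverses its stress. The ball cannot be in
mechanical equilibrium with the outside in both positions, so in one of them a small deformation
lowers the energy.

\begin{proof}
Take $z=0$. The stress is the sum of two terms of the same form, so it is enough to treat
\[
Y=\sum_{\text{pairs in }B(0,\ell)}\phi_{ik}\,(\hat r_1^2-\hat r_2^2).
\]
Call a particle \emph{active} if it lies in $B(0,2\ell)$. There are at most $\ell^3b$ active
particles. By (\ref{PACK}) the pairs with an active end have total energy at most $K\ell^3b$; in
particular $|Y|\le K\ell^3b$. Call a pair \emph{inner} if its ends lie in the same periodic copy of
$B(0,\ell)$, \emph{outer} if neither end lies in a copy, and \emph{crossing} otherwise.

We shall move the particles by a path of injective maps of space, defined off the sphere $|y|=\ell$.
Let $\Phi_\tau$, $0\le\tau\le1$, be the induced maps of the configurations. Their cost is
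\be\label{COST}
E_\tau(x)=\beta H(\Phi_\tau x)-\beta H(x)-\log\det D\Phi_\tau(x),
\ee
so that $\pi(dx)=e^{E_\tau(x)}\pi(dx')$ under the change of variables $x'=\Phi_\tau x$. The
quantities $b$, $Y$, $\rho_i$ and $x_i$ always refer to the initial configuration.

\emph{First move.} Contract the ball, $y\mapsto\lambda y$, with $\lambda$ going from $1$ to
$1-1/\ell$. For $|y|<\ell\le|y'|$ we have
\[
|\lambda y-y'|^2-\lambda|y-y'|^2=(1-\lambda)(|y'|^2-\lambda|y|^2)\ge0 .
\]
Pairs joining two copies of the ball have length at least $18\ell$, which changes by at most $2$.
Thus every distance remains at least $1-1/\ell$ times its initial value. Both the increase of the
energy and the Jacobian term are at most $K\ell^2b$.

\emph{Second move.} Rotate the contracted ball about the third axis, up to an angle
$\alpha\in\{0,\pi/2\}$. Only the crossing pairs change. The ball is now surrounded by an empty shell
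of width one. Hence, at any angle, a crossing pair with end $i$ has length at least
$1+\frac12\big||x_i|-\ell\big|$, and the particles with $\rho_k\ge\rho_i$ are at mutual distances at
least $\rho_i/2$. As in (\ref{PACK}), the whole crossing energy is at most
\[
K\sum_i\rho_i^{-3}\big(1+\big||x_i|-\ell\big|\big)^{-9}\le K\ell^2b .
\]

\emph{Third move.} Let $u=(\partial_2\Psi,-\partial_1\Psi,0)$ with $\Psi=y_1y_2\,\theta(|y|/\ell)$,
where $\theta$ is smooth, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Then
$\nabla\cdot u=0$, $|\nabla u|\le K$, and $u=(y_1,-y_2,0)$ in the ball. Apply $y\mapsto y+vu(y)$,
with $v$ going from $0$ to $\pm\ell^{-1/2}$. The cost changes by $\beta vD_\alpha+O(v^2\ell^3b)$,
where $D_\alpha$ is the derivative of $H$ at $v=0$.

The outer pairs give the same contribution to $D_0$ and to $D_{\pi/2}$. The crossing pairs give
$O(\ell^2b)$ to each. The inner pairs give $-12\lambda^{-12}Y$ to $D_0$ and the opposite to
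$D_{\pi/2}$. Therefore
\[
\max_\alpha|D_\alpha|\ge12|Y|-K\ell^2b .
\]
Choose the maximizing $\alpha$, and the sign of $v$ for which $vD_\alpha\le0$. For some constant $K'$
we obtain
\be\label{BARRIER}
E_\tau\le K'\ell^2b\quad\text{for all }\tau,\qquad E_1\le K'\ell^2b-12\beta\ell^{-1/2}|Y| .
\ee

We now turn (\ref{BARRIER}) into a bound on the dissipation. Fix one of the four choices of angle and
sign. Let $\mathcal G$ be the set where this choice is made, $b\le h$, and
$12\beta\ell^{-1/2}|Y|\ge(K'+1)\ell^2b$. If $b\le h$ and $x$ is in none of the four sets, then
$|Y|\le K\ell^{5/2}b$. On $\mathcal G$ we use
$\psi(x)^2\le2\psi(\Phi_1x)^2+2(\psi(\Phi_1x)-\psi(x))^2$. Since $\Phi_1$ is injective and
$E_1\le-\ell^2b$,
\be\label{END}
\int_{\mathcal G}|Y|\,\psi(\Phi_1x)^2\,\pi(dx)\le\sup_{b\ge0}K\ell^3b\,e^{-\ell^2b}\le K\ell .
\ee
Let $I(z)$ be the part of $I$ due to particles located in $B(z,3\ell)$. We claim that
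\be\label{PATH}
\int_{\mathcal G}\big(\psi(\Phi_1x)-\psi(x)\big)^2\pi(dx)\le e^{Kh\ell^2}I(0).
\ee

Put $P=h\ell^3$. For the Brownian dynamics $\psi$ is smooth away from collisions. At most $P$
particles move, with speed at most $K\ell$. The integrand is then bounded by
$KP\ell^2\int d\tau\sum_{\rm active}|\nabla_i\psi(\Phi_\tau x)|^2$, and the change of variables
$x'=\Phi_\tau x$ gives (\ref{PATH}).

For the Monte Carlo dynamics we break the path into jumps. Along the path the pairs with an active
end have total energy at most $KP$, hence lengths at least $cP^{-1/12}$. Let $\eta=cP^{-2}<\delta/2$.
Displacing the active particles by at most $2\eta$ changes $H$ by at most $K$. Cut the path into at
most $KP^3$ segments, in each of which a particle moves by at most $\eta$ and the logarithm of its
Jacobian changes by at most $1/P$.

In each segment advance the particles one at a time, in the order of their labels. The configurations
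so visited are injective functions of $x$, with cost at most $Kh\ell^2$. Make each advance in two
jumps, through a point chosen uniformly within $\eta$ of the old position. Seen from the old or from
the new position, this point has density at most $(\delta/\eta)^3$ relative to the Monte Carlo
proposal. The values of $\pi$ before and after a jump differ by a bounded factor. For each $x$ there
are at most $KP^4$ jumps, so the Cauchy--Schwarz inequality and a change of variables in each term
give (\ref{PATH}) again.

Collecting the estimates,
\[
\av{|Y|\one(b\le h)}\le K\ell^{5/2}\av b+K\ell+e^{Kh\ell^2}I(0).
\]
We divide by $\ell^3$ and average over the centre, using $\overline{\av b}\le K$ and
$\overline{I(z)}\le K\ell^3I/N$.
\end{proof}

Theorem \ref{T1} does not yet control $A$, because a finite part of the stress might be carried by
rare, strongly compressed structures such as force chains. The next lemma excludes this. Its use of
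optimal transport is a discrete version of Serre's compensated integrability \cite{SER}.

\begin{lemma}\label{L2}
For the Brownian dynamics
\be
\int_{t_w}^{t_w+t}\Big\langle\sum_i\rho_i^{-13}\Big\rangle\,ds\le KN(1+t_w+t).
\ee
\end{lemma}

\begin{proof}
Define the matrix $M_i=\sum_k\phi_{ik}r_{ik}^{-2}\,\hat r\otimes\hat r$. Let $\kappa_i$ be its trace
and $\mu_i$ its smallest eigenvalue. We first bound $\rho_i\mu_i$, and then compare $\mu_i$ with
$\kappa_i$.

By Kantorovich duality the optimal partition in (\ref{W}) is a periodic power diagram (see
\cite{AHA}). That is, for suitable weights $c_i$, the cell $V_i\subset\mathbb R^3$ is the set where
$|y-x_i|^2-c_i$ is smallest among all the points of the periodic configuration. The cells are convex
and have volume one. Let $z_i$ be their barycentres. Keeping the cells fixed we find
\[
W(x')\le W(x)+2\sum_i(x_i-z_i)\cdot(x_i'-x_i)+|x'-x|^2 .
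\]
Hence $\nabla_iW=2(x_i-z_i)$ almost everywhere, and the Laplacian of $W$ is at most $6N$ as a
distribution. Also
\[
-\nabla H\cdot\nabla W=24(H-\Xi),\qquad
\Xi=\sum_{\rm pairs}\frac{\phi_{ik}}{r_{ik}}\;\hat r\cdot(z_i-z_k).
\]

The cells $V_i$ and $V_k$ are separated by a plane normal to $\hat r$, with $V_i$ on the positive
side. In three dimensions the distance from the barycentre of a convex body to a supporting plane is
at least one quarter of the corresponding width. A cell of volume one contains a segment of length
one, whose direction we call $\omega_i$. It follows that
$\hat r\cdot(z_i-z_k)\ge\frac14(|\omega_i\cdot\hat r|+|\omega_k\cdot\hat r|)$, and
\[
\Xi\ge\frac14\sum_i\sum_k\frac{\phi_{ik}}{r_{ik}}(\omega_i\cdot\hat r)^2\ge\frac14\sum_i\rho_i\mu_i .
\]
We apply It\^o's formula to a mollification of $W$, stopped when $H$ reaches a large value. Removing
the mollification and then the stopping, we get in a fixed box
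\[
\av{W(t_2)}+6\int_{t_1}^{t_2}\Big\langle\sum_i\rho_i\mu_i\Big\rangle ds
\le\av{W(t_1)}+\int_{t_1}^{t_2}\big(6NT+24\av H\big)ds .
\]
The strain multiplies $W$ by a bounded factor. By (\ref{INIT}) and (\ref{BUDGET}),
\be\label{SERRE}
\int_{t_w}^{t_w+t}\Big\langle\sum_i\rho_i\mu_i\Big\rangle ds\le KN(1+t_w+t).
\ee

A particle with $\mu_i\ll\kappa_i$ is unstable. Let $\partial$ be the derivative with respect to
$x_i$ along a unit vector $\omega$. Then $\partial^2H=168\,\omega\cdot M_i\omega-12\kappa_i$. Let
$\zeta\in[0,1]$ be a smooth function of $\omega\cdot M_i\omega/\kappa_i$, equal to $1$ below $1/56$
and to $0$ above $1/28$. We have $|\partial\zeta|\le K/\rho_i$, and $\partial^2H\le-6\kappa_i$ on the
support of $\zeta$. For a function $g$ vanishing near the collisions of $i$, an integration by parts
gives
\[
\int(\partial g)^2d\pi=\int\big(\partial(g\sqrt\pi)\big)^2dx
+\int\Big(\frac{\beta^2}4(\partial H)^2-\frac\beta2\partial^2H\Big)g^2d\pi .
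\]
Take for $g$ the product of $\zeta\psi$ and a cutoff near these collisions, whose gradient is also at
most $K/\rho_i$. Removing the cutoff we obtain
$3\beta\av{\kappa_i\zeta^2}\le2I_i+K\av{\rho_i^{-2}}$. If $\mu_i\le\kappa_i/100$, then $\zeta=1$ for
some $\omega$ in a fixed finite set. Therefore
\[
\av{\kappa_i\one(\mu_i\le\kappa_i/100)}\le K\big(I_i+\av{\rho_i^{-2}}\big).
\]
Since $\rho_i^{-13}\le1+K\rho_i\kappa_i$, it follows that
$\av{\rho_i^{-13}}\le K(\av{\rho_i\mu_i}+I_i+\av{\rho_i^{-2}})$. We sum over $i$ and use
(\ref{SERRE}) and (\ref{BUDGET}).
\end{proof}

\begin{theorem}\label{T2}
For the Brownian dynamics, for all $t_w\ge0$, $t\ge2$ and $|\eps|\le1/4$,
\be\label{MAIN}
\frac1t\int_0^t\frac{\av{|A(t_w+s)|}}{N}\,ds\le
K\Big(1+\frac{t_w}t\Big)\Big[(\log t)^{-1/19}+N^{-1/6}\Big].
\ee
In particular, for fixed $\eps\ne0$ and $s_0>0$,
\be\label{NOAGE}
\int_0^{s_0}|S_\eps(s\,t_w,t_w)|\,ds\longrightarrow0
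\ee
when $N$ and $t_w$ go to infinity in any way.
\end{theorem}

\begin{proof}
A pair of length $r$ is contained in $B(z,\ell)$ for a set of centres whose volume is
$1-O(r/\ell)$ times that of the ball. By (\ref{PACK}),
$|A/N-\overline a|\le K(1+H/N)/\ell$. We also know that $|a|\le Kb$.

Divide the box into equal cubic cells of side between $1$ and $2$. In a cell with $n$ particles,
H\"older's inequality and (\ref{JEN}) give
\[
\sum\rho_i^{-12}\le n^{1/13}\Big(\sum\rho_i^{-13}\Big)^{12/13}\le K\Big(\sum\rho_i^{-13}\Big)^{15/16}.
\]
The weight $w$ varies by a bounded factor over a cell. By Jensen's inequality,
\[
\overline{b\,\one(b>h)}\le h^{-1/15}\,\overline{b^{16/15}}\le\frac{K}{h^{1/15}N}\sum_i\rho_i^{-13}.
\]
By Lemmas \ref{L1} and \ref{L2} and by (\ref{BUDGET}), the left side of (\ref{MAIN}) is at most
\[
K\Big[\ell^{-1/2}+(1+t_w/t)\,h^{-1/15}+t^{-1}e^{Kh\ell^2}\Big].
\]
Take $h=\ell^{15/2}$ and $\ell=\min\{(c\log t)^{2/19},L/20\}$, with $c$ so small that the last term
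is at most $t^{-1/2}$. If this gives $\ell<\ell_0$, then (\ref{MAIN}) follows from $|A|\le2H$.
\end{proof}

Thus, if $S_\eps=\beta mC$ holds in the limit in the aging region, then $mC=0$ for almost every
$t/t_w$. Equation (\ref{NOAGE}) remains true when $\eps$ goes to zero, provided that
$|\eps|\gg(\log t_w)^{-1/19}+N^{-1/6}$.

\section{Diffusion}

We come to the second determination of $m$. The box is now always cubic. With unfolded positions, let
\be
\Delta(t,t_w)=\frac1N\sum_i\av{|x_i(t_w+t)-x_i(t_w)|^2}.
\ee
Let $\chi(t,t_w)$ be the linear response of $x_i(t_w+t)$ to a constant force acting on the particle
$i$ from the time $t_w$, summed over the three directions and averaged over $i$. The Einstein
relation is $\Delta=2T\chi$. In \cite{P2} the slope of $2T\chi$ against $\Delta$ changes from $1$ to
$m$ at a finite value of $\Delta$.

\begin{theorem}\label{T3}
For both dynamics, all $t_w\ge0$ and all $t\ge2$,
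\be\label{DELOC}
1+\Delta(t,t_w)\ge c\,\min\{(\log t)^{1/2},\,N^{2/3}\}.
\ee
For every $\Delta_*>0$, if $N^{2/3}\ge K(1+\Delta_*)$,
\be\label{EINST}
\int_0^\infty dt_w\ \sup_{t:\ \Delta(t,t_w)\le\Delta_*}\big|\Delta(t,t_w)-2T\chi(t,t_w)\big|^2
\le e^{K(1+\Delta_*)^2}.
\ee
\end{theorem}

The first bound excludes simple aging for $\Delta$. The second says that a given deviation from the
Einstein line, in a given bounded part of the plot, can be seen only during a set of waiting times
whose length is bounded independently of $N$.

\begin{proof}[Proof of (\ref{DELOC})]
We follow the entropy of the labels. At the time $t_w$ relabel the particles of each species, first
according to their cell (of side between $1$ and $2$) and then lexicographically inside each cell.
This does not change $\Delta$. Let $q_s$ be the law of the relabelled system at the time $t_w+s$, and
let $\Lambda(s)$ be the conditional entropy of the labels given the unlabelled positions of the two
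species.

Let $\Gamma$ be the group of permutations of like particles, and let $\tilde q_s$ be the
symmetrization of $q_s$. Then
\[
F(q_s)=F(\tilde q_s)+\log|\Gamma|-\Lambda(s),\qquad \Lambda(0)=0 .
\]
The law $\tilde q_s$ is also the symmetrization of the original law, so $0\le F(\tilde q_s)\le KN$.
Applying (\ref{HTH}) to $q_s$ we get, for $s\le t$,
\be\label{MONO}
\Lambda(s)\le\Lambda(t)+KN,\qquad \int_0^tI(q_s)\,ds\le K\big(N+\Lambda(t)\big).
\ee

\emph{Upper bound on $\Lambda$.} For each point of the final configuration give the integer vector
leading to its initial cell. A random vector in $\mathbb Z^3$ with second moment $v$ has entropy at
most $K+\frac32\log(1+v)$. These $N$ vectors fix the labels up to permutations inside the initial
cells. By (\ref{JEN}) the occupation numbers of those cells satisfy
$\sum\log n!\le\sum n^2\le K\sum_i\rho_i^{-3}$. Using the concavity of the logarithm,
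\be\label{UP}
\Lambda(t)\le KN+\tfrac32N\log\big(1+\Delta(t,t_w)\big).
\ee

\emph{Lower bound on $\Lambda$.} Let $\ell_0\le\ell\le L/20$, and divide the box into equal cubes $Q$
of side between $\ell$ and $2\ell$. Call $Q$ good if
\[
Z_Q=\sum_i\rho_i^{-12}\big(1+{\rm dist}(x_i,Q)\big)^{-9}\le\ell^4 .
\]
We have $\sum_Q\av{Z_Q}\le KN$. By (\ref{JEN}) a bad cube contains at most
$K\ell^{12/5}Z_Q^{1/5}\le K\ell^{-4/5}Z_Q$ particles. So the mean number of particles in bad cubes is
at most $KN\ell^{-4/5}$.

Write $q_s=\psi^2\pi$, and let $x^{ij}$ be $x$ with the like particles $i$ and $j$ exchanged. We
claim that
\be\label{SWAP}
\sum_Q\sum_{i,j}\int\one(Q\text{ good};\ x_i,x_j\in Q)\,\big(\psi(x^{ij})-\psi(x)\big)^2d\pi
\le e^{K\ell^4}I(q_s).
\ee
Freeze all the particles except $i$ and $j$. The particles within distance $1$ of a good cube are at
mutual distances at least $r=c\ell^{-1/3}$, where we take $r<\min(\delta,\frac12)$. Move $i$ aside by
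$r/2$, then bring $j$ to $x_i$, and then $i$ to $x_j$. The moving particle follows a straight line,
but goes around the balls of radius $r/8$ centred at the other particles. This is possible because
these balls are disjoint and do not contain the end points.

Cover the six dimensional space of the two positions by a grid of mesh $r/1000$. Consider all the grid
cubes met by such paths, each enlarged three times. There are at most $\ell^K$ of them. On these cubes
the two particles are within $r$ of $Q$, and at least $r/16$ from each other and from the frozen
particles. Their interaction energy is thus at most $Kr^{-12}+K\ell^4\le K\ell^4$, and $\pi$ varies by
a factor at most $e^{K\ell^4}$.

On one enlarged cube the Poincar\'e inequality holds for the Lebesgue measure with a constant at most
$\ell^K$. For Monte Carlo jumps this follows by resampling one particle and then the other. By
chaining overlapping cubes, the same holds on each cluster of adjacent grid cubes. The points $x$ and
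$x^{ij}$ belong to the same cluster. Hence each term of (\ref{SWAP}) is at most $e^{K\ell^4}$ times
the part of $I_i+I_j$ coming from these cubes. There, at most $K\ell^4$ particles, $i$ and $j$ among
them, are within distance $1$ of $Q$. Summing over $i$, $j$ and $Q$ proves (\ref{SWAP}).

Now condition on the unlabelled positions and on the labels outside a good cube $Q$, which contains
$n\le\ell^4$ particles. The labels inside have a law $\nu\propto\psi^2$ on the group $\Gamma_Q$ of
permutations of like particles in $Q$. For the uniform measure on a set of $M$ points one has
${\rm Ent}(g^2)\le K(1+\log M){\rm Var}(g)$ \cite{DSC}. Every element of $\Gamma_Q$ is a product of at
most $n$ transpositions $\tau$. Hence the Shannon entropy $\mathcal S(\nu)$ satisfies
\[
\log|\Gamma_Q|-\mathcal S(\nu)\le Kn^4\sum_\tau\sum_{\gamma\in\Gamma_Q}
\big(\sqrt{\nu(\gamma\tau)}-\sqrt{\nu(\gamma)}\big)^2 .
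\]
By the chain rule, and since conditioning lowers the entropy, $\Lambda(s)$ is at least the mean of the
sum of $\mathcal S(\nu)$ over the good cubes. From $k!\ge y^ke^{-y}$ with $y=\ell^3$ we get
$\log|\Gamma_Q|\ge3n\log\ell-2\ell^3$. Together with (\ref{SWAP}) this gives
\be\label{LOW}
\Lambda(s)\ge3N\log\ell-KN-e^{K\ell^4}I(q_s).
\ee

Take $\ell=\min\{(c\log t)^{1/4},L/20\}$, so that $e^{K\ell^4}\le\sqrt t$. If $\ell<\ell_0$ there is
nothing to prove. Otherwise we average (\ref{LOW}) over $s\in[0,t]$ and use (\ref{MONO}):
\[
\Lambda(t)\ge3N\log\ell-KN-Kt^{-1/2}\Lambda(t).
\]
Since $t^{-1/2}\log\ell$ is bounded, $\Lambda(t)\ge3N\log\ell-KN$. Comparison with (\ref{UP}) gives
$1+\Delta\ge c\ell^2$.
\end{proof}

\begin{proof}[Proof of (\ref{EINST})]
We use the argument of \cite{CDK}. Fix $t'=t_w+t$. For $t_w\le s\le t'$ let
$U(s)=N\Delta(t'-s,s)$, and let $G(s)$ be the response at $t'$ to an impulse at $s$, normalized by
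$N\chi=\int G\,ds$. Let $g_i(x)$ be the mean displacement of $i$ between $s$ and $t'$, starting from
$x$.

For the Brownian dynamics $G=3N+\sum_i\av{\nabla_i\cdot g_i}$, and by It\^o's formula
\[
-U'=6NT+\sum_i\av{4T\,\nabla_i\cdot g_i-2\nabla_iH\cdot g_i}.
\]
At fixed $N$ the function $f$ is bounded and $\nabla H\in L^2(\pi)$, so we may integrate by parts:
\[
|U'+2TG|=2T\Big|\sum_i\av{g_i\cdot\nabla_i\log f}\Big|\le4T\sqrt{UI}.
\]
In equilibrium the vector $\xi$ of all the displacements is half the difference of a forward and a
backward Brownian increment \cite{LZ}, each of variance at most $2Tt$ per component. By convexity the
equilibrium mean of $\exp(|\xi|^2/8Tt)$ is at most $2^{3N/2}$. The entropy inequality then gives
$U\le8Tt\,(F+\frac32N\log2)\le KNt$.

For the Monte Carlo dynamics let $j_i(x,d)$ be the probability flux from $x$ to $x'=x^{i,d}$, and put
$e_i=d\cdot(d+g_i(x')-g_i(x))$. A force changes only the rates of the uphill moves, so
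\[
TG=\sum_i\int j_i\,e_i\,\one\big(H(x')>H(x)\big),\qquad
-U'=\sum_i\int j_i\,\big(|d|^2+2d\cdot g_i(x')\big).
\]
Therefore
\[
-U'-2TG=\sum_i\int j_i\,\Big[d\cdot\big(g_i(x)+g_i(x')\big)-e_i\,{\rm sgn}\big(H(x')-H(x)\big)\Big].
\]
The bracket is bounded by $K(1+t)$ and is odd under reversal of the jump. If $\tilde\jmath_i$ is the
reversed flux, then $\sum_i\int(\sqrt{j_i}-\sqrt{\tilde\jmath_i})^2=I$ and $\sum_i\int j_i\le N$.
Hence $\sum_i\int|j_i-\tilde\jmath_i|\le2\sqrt{NI}$.

In both cases $|U'+2TG|\le K(1+t)\sqrt{NI}$. Integrating over $s$,
\be\label{CDKB}
|\Delta-2T\chi|^2\le\frac{K(1+t)^3}{N}\int_{t_w}^{t_w+t}I\,ds .
\ee
By (\ref{DELOC}) the condition $\Delta\le\Delta_*$ implies $t\le t_*=\exp(K(1+\Delta_*)^2)$, whatever
$t_w$. We replace $t$ by $t_*$ on the right of (\ref{CDKB}), integrate over $t_w$ and use
(\ref{BUDGET}).
\end{proof}

The exceptional waiting times disappear if $N\to\infty$ is taken first. From any sequence of sizes we
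can extract one along which the bounded decreasing functions $F(t)/N$ converge pointwise. By
(\ref{HTH}), the limit of the right side of (\ref{CDKB}) at $t=t_*$ goes to zero when
$t_w\to\infty$. The plot then converges to the Einstein line, uniformly on bounded ranges of $\Delta$.

We conclude that neither measurement of $m$ defines an effective temperature at infinite age. For the
total stress this has been proved for the Brownian dynamics; for the Monte Carlo dynamics we control
the stress only outside the regions of high energy density. Our bounds on the times are very large,
so they do not conflict with the data of \cite{P1,P2}, and the exponent $1/19$ is probably far from
optimal. The relation (\ref{ONE}) may still hold for the strictly linear stress response. If it does,
Theorem \ref{T2} shows that for Brownian particles the range of strains in which it can be observed
shrinks to zero as the glass ages.

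\end{document}
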